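\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\ind}{\mathbf 1}

\title{Optional Stopping with Right Haar Priors:\\ a short and self-contained proof of strong calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hendriksen, de Heide and Gr\"unwald showed that a Bayes factor with a right Haar prior on the nuisance parameter stays calibrated, and keeps its Type-I error guarantee, under every invariant stopping rule and for every value of that parameter. The existing general proofs rest on the Stein--Wijsman representation of the density of a maximal invariant, which requires cross-sections or quotient measures. We give a proof of less than a page that uses only the theorems of Radon--Nikodym and Tonelli. It starts from the likelihood ratio on the invariant events and checks in one display that this ratio is the Bayes factor. No topology, maximal invariant or modular function is needed, and the stopping time may be infinite.
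\end{abstract}

\section{Introduction}

Data are often collected until the evidence looks convincing. When the evidence is measured by a Bayes factor, some guarantees survive this practice, but usually only on average over the prior. \citet{HHG} (HHG from here on) established an important exception. Suppose that both hypotheses are generated by one group of transformations, that the group carries its right Haar prior, and that the decision to stop is unaffected by the transformations. Their main result, Theorem~8, is that the stopped Bayes factor is then \emph{strongly calibrated}: whatever the true nuisance parameter, the value $b$ is $b$ times as likely under the alternative as under the null. Their Theorem~9 deduces Type-I error control over the whole composite null. The purpose of this paper is to prove both results from first principles.

\paragraph{Overview}
\emph{Section~\ref{sec:simple}} recalls why the result holds for finite groups, and \emph{Section~\ref{sec:discussion}} explains what earlier proofs need in order to go further. These two sections are motivation only. The proof consists of Lemma~\ref{lem:main} in \emph{Section~\ref{sec:general}} and a sum over sample sizes in \emph{Section~\ref{sec:stopping}}. The appendices match our statement to that of HHG. In particular, we take `right Haar prior' to mean what it means in their examples and in the theorem of \citet{BPV} on which they build. Appendix~\ref{app:conventions} shows that this corrects a left/right slip in their notation.

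\paragraph{Scope and Novelty}
The theorems are due to HHG, with precursors in the theory of invariant sequential tests \citep{HWG,Lai}. The fixed-sample identity in Lemma~\ref{lem:main} is also known under further regularity conditions. It goes back to Stein and was proved by \citet{Wijsman}, \citet{Bondar} and \citet{Andersson}; for its Bayesian side see \citet{Zidek} and \citet[Theorem~2.1]{BPV}. The shortest general route to optional stopping that we know is that of \citet{PLHG}, who observe that the likelihood ratios of maximal invariants form a martingale. They too quote the representation theorem to identify this martingale with the Bayes factor. For particular Gaussian models one can calculate directly \citep{WR,Lindon}.

Our contribution is the proof of Lemma~\ref{lem:main}, which replaces the representation theorem and which we have not seen elsewhere. Its one group-theoretic ingredient is classical: integrating a function over the group gives an invariant function. The construction of quotient measures starts from this fact. \citet[proof of Theorem~1]{GMP} use it to show, for unimodular groups, that distributions which agree on the orbit space have equal Haar averages. That is the case $L\equiv1$ of our computation. The sum over sample sizes is the usual proof of Wald's likelihood ratio identity \citep[see][Chapter~II]{Siegmund}.

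\section{The Simple Case}\label{sec:simple}

Let a finite group $G$ with identity $e$ act on a finite sample space. For $k=0,1$, let $P_{k,e}$ be a distribution with full support, and let $P_{k,g}$ be the distribution of $gX$ when $X\sim P_{k,e}$. The Haar prior is counting measure, so the Bayes marginals are
\[
\bar P_k(x)=\sum_{g\in G}P_{k,e}(g^{-1}x)=s(x)\,P_{k,e}(Gx),
\]
where $Gx$ is the orbit of $x$ and $s(x)$ is the number of group elements that fix $x$. The factor $s(x)$ cancels in the Bayes factor $\beta=\bar P_1/\bar P_0$, and the probability of an orbit does not depend on $g$. Hence
\[
P_{1,g}(Gx)=\beta(x)\,P_{0,g}(Gx)\qquad\text{for all }g\in G,
\]
a textbook fact \citep[Section~6.3]{LR}. Suppose we have this structure at each sample size, and stop at a time $\tau$ that depends on the data only through their orbit. Adding up the orbits on which we stop with Bayes factor $b$ gives $P_{1,g}(\beta_\tau=b)=b\,P_{0,g}(\beta_\tau=b)$, which is strong calibration.

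\section{Discussion: where is the difficulty?}\label{sec:discussion}

In the models used in practice, orbits have probability zero and the prior has infinite mass.

\begin{example}\label{ex:t}
In the Bayesian one-sample $t$-test, $G=(0,\infty)$ rescales the data and has prior $\mathrm d\sigma/\sigma$. Under $P_{0,\sigma}$ the observations are i.i.d.\ $N(0,\sigma^2)$. Under $P_{1,\sigma}$ an effect size $\delta$ is drawn from a proper prior, after which they are i.i.d.\ $N(\delta\sigma,\sigma^2)$. Apart from the origin, the orbits are rays in $\R^n$.
\end{example}

The established remedy is to replace the probability of an orbit by a density on the space of orbits. This calls for a reference measure on that space which is tied to the Haar measure by a factorization formula. In the approach of \citet{Andersson}, one assumes a proper action so that the orbit space is locally compact and Hausdorff, takes a relatively invariant dominating measure, matches its multiplier to the modular function, and invokes the existence theorem for quotient measures. The alternative is to construct a cross-section of the orbits. Either way, two densities are computed and the reference measure drops out of their ratio.

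But the ratio is available for free: it is the Radon--Nikodym derivative of one probability measure with respect to another on the $\sigma$-algebra of invariant events. We therefore argue in the opposite direction. We take this derivative as given and verify that it is a density of $\bar P_1$ with respect to $\bar P_0$. This works because $\bar P_k(A)$ is the $P_{k,e}$-expectation of an invariant function, \emph{even when $A$ is not invariant}.

\section{The General Case}\label{sec:general}

\subsection{Setting}

Let $G$ be a group with identity $e$, equipped with a $\sigma$-algebra that is preserved by right translations. Let $\nu$ be a nonzero $\sigma$-finite measure on $G$ with $\nu(Ch)=\nu(C)$ for all measurable $C$ and all $h\in G$. The standard example is a right Haar measure.

Fix $m\ge0$. For each $n>m$, the first $n$ observations form a random element $X^n$, defined on a common space $(\Omega,\F)$ and taking values in a measurable space $(\Y_n,\F_n)$. The group acts on $\Y_n$ from the left, so $ex=x$ and $g(hx)=(gh)x$, and the map $(g,x)\mapsto gx$ is jointly measurable. For $k=0,1$, the hypothesis $H_k=\{P_{k,g}:g\in G\}$ consists of probability measures on $\Omega$. The law $P^{(n)}_{k,g}$ of $X^n$ under $P_{k,g}$ is required to equal the law of $gX^n$ under $P_{k,e}$. The Bayes marginals are $\bar P_k^{(n)}=\int P^{(n)}_{k,g}\,\nu(\mathrm dg)$. By Tonelli's theorem, for measurable $f\ge0$,
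\begin{equation}\label{eq:marginal}
\int f\dif\bar P_k^{(n)}=\int_{\Y_n}\int_G f(gx)\,\nu(\mathrm dg)\,P^{(n)}_{k,e}(\mathrm dx).
\end{equation}
Like HHG, we assume for each $n>m$ that
\begin{enumerate}
\item[(a)] $\bar P_0^{(n)}$ is $\sigma$-finite;
\item[(b)] $\bar P_0^{(n)}$, $\bar P_1^{(n)}$ and all the $P^{(n)}_{k,g}$ have the same null sets.
\end{enumerate}
The \emph{Bayes factor} $\beta_n:\Y_n\to[0,\infty)$ is any version of $\mathrm d\bar P_1^{(n)}/\mathrm d\bar P_0^{(n)}$. The proof below exhibits one.

Let $\G_n=\{A\in\F_n: gA=A\text{ for all }g\in G\}$ be the $\sigma$-algebra of invariant events. A measurable $f:\Y_n\to[0,\infty]$ is $\G_n$-measurable exactly when it is \emph{invariant}, meaning that $f(gx)=f(x)$ for all $g$ and $x$. The integral of such an $f$ under $P^{(n)}_{k,g}$ does not depend on $g$. As usual, $0\cdot\infty=0$.

\subsection{The Bayes Factor for Fixed $n$}

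\begin{lemma}\label{lem:main}
For each $n>m$ there is an invariant measurable function $L_n$ that equals $\beta_n$ almost surely under every $P^{(n)}_{k,g}$ and satisfies
\begin{equation}\label{eq:fixed}
P^{(n)}_{1,g}(A)=\int_A L_n\dif P^{(n)}_{0,g}\qquad\text{for all }A\in\G_n,\ g\in G.
\end{equation}
\end{lemma}

\begin{proof}
We suppress $n$ in the notation for measures and for $L_n$. By (b) and the Radon--Nikodym theorem, applied to the restrictions of $P_{1,e}$ and $P_{0,e}$ to $\G_n$, there is an invariant measurable $L:\Y_n\to[0,\infty)$ with
\begin{equation}\label{eq:RN}
\int f\dif P_{1,e}=\int fL\dif P_{0,e}\qquad\text{for all invariant measurable }f:\Y_n\to[0,\infty].
\end{equation}
Both integrands are invariant, so $e$ can be replaced by any $g$. This gives \eqref{eq:fixed}.

Now let $A\in\F_n$ be arbitrary and put $w_A(x)=\nu\{g:gx\in A\}$. This function is measurable by Tonelli's theorem. It is invariant, because $\{g:ghx\in A\}=\{g:gx\in A\}\,h^{-1}$ and $\nu$ is right invariant. Using in turn \eqref{eq:marginal}, \eqref{eq:RN}, the invariance of $L$, and \eqref{eq:marginal} again, we find
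\begin{align*}
\bar P_1(A)=\int w_A\dif P_{1,e}&=\int w_A\,L\dif P_{0,e}\\
&=\iint \ind_A(gx)\,L(gx)\,\nu(\mathrm dg)\,P_{0,e}(\mathrm dx)=\int_A L\dif\bar P_0 .
\end{align*}
So $L$ is a version of $\mathrm d\bar P_1/\mathrm d\bar P_0$. By (a) it equals $\beta_n$ outside a $\bar P_0$-null set, and by (b) that set is null under every $P_{k,g}$.
\end{proof}

\section{Optional stopping with invariant rules}\label{sec:stopping}

Call a stopping time $\tau:\Omega\to\{m+1,m+2,\dots\}\cup\{\infty\}$ \emph{invariant} if for each $n>m$ there is an $S_n\in\G_n$ with $\{\tau=n\}=\{X^n\in S_n\}$. The stopped Bayes factor is
\[
\beta_\tau=\sum_{n>m}\ind_{\{\tau=n\}}\,\beta_n(X^n),
\]
which is $0$ if we never stop. We write $P^{[\beta_\tau]}_{k,g}$ for the measure $B\mapsto P_{k,g}(\beta_\tau\in B)$ on the Borel subsets of $(0,\infty)$.

\subsection{Strong Calibration}

\begin{theorem}[HHG, Theorem 8]\label{thm:calibration}
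For every invariant stopping time $\tau$ and every $g\in G$,
\[
\frac{\mathrm dP^{[\beta_\tau]}_{1,g}}{\mathrm dP^{[\beta_\tau]}_{0,g}}(b)=b\qquad\text{for }P^{[\beta_\tau]}_{0,g}\text{-almost every }b>0.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:main} we may take $\beta_n=L_n$ for all $n$, since this changes $\beta_\tau$ only on a countable union of null sets. Let $B\subseteq(0,\infty)$ be Borel. The sets $A_n=S_n\cap\{L_n\in B\}$ belong to $\G_n$, and $\{\beta_\tau\in B\}$ is the disjoint union of the events $\{X^n\in A_n\}$. Hence, by \eqref{eq:fixed},
\[
P^{[\beta_\tau]}_{1,g}(B)=\sum_{n>m}P^{(n)}_{1,g}(A_n)=\sum_{n>m}\int_{A_n}L_n\dif P^{(n)}_{0,g}=\int_B b\;P^{[\beta_\tau]}_{0,g}(\mathrm db).\qedhere
\]
\end{proof}

\subsection{Frequentist error control}

\begin{theorem}[HHG, Theorem 9]\label{thm:frequentist}
For every invariant stopping time $\tau$, every $g\in G$ and every $\alpha\in(0,1]$,
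\[
\E_{P_{0,g}}[\beta_\tau]=P_{1,g}(\tau<\infty)\qquad\text{and}\qquad P_{0,g}(\beta_\tau\ge1/\alpha)\le\alpha .
\]
In particular, the expectation is $1$ if $\tau$ is almost surely finite.
\end{theorem}

\begin{proof}
Taking $B=(0,\infty)$ in the previous proof gives $\E_{P_{0,g}}[\beta_\tau]=P_{1,g}(\beta_\tau>0)$. This equals $P_{1,g}(\tau<\infty)$, since each $\beta_n$ is almost surely positive by (b). Markov's inequality gives the second claim.
\end{proof}

So far we have needed no relation between the actions at different sample sizes. Suppose now, as HHG intend, that it is the same action throughout: for $m<j<n$, the first $j$ observations of $gx^n$ are $gx^j$. Then the Bayes factor can be monitored indefinitely.

\begin{corollary}\label{cor:monitor}
In this case, $P_{0,g}\bigl(\beta_n(X^n)\ge1/\alpha\text{ for some }n>m\bigr)\le\alpha$ for all $g\in G$ and $\alpha\in(0,1]$.
\end{corollary}

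\begin{proof}
Let $\tau$ be the first $n>m$ with $L_n(X^n)\ge1/\alpha$, or $\infty$ if there is none. For $m<j\le n$ the function $x^n\mapsto L_j(x^j)$ is invariant, so $\tau$ is invariant. Up to a null set the event in question is $\{\beta_\tau\ge1/\alpha\}$, and Theorem~\ref{thm:frequentist} applies.
\end{proof}

\paragraph{Example~\ref{ex:t} (continued)}
Take $m=0$ and $\Y_n=\R^n$. The origin, where the action fails to be proper, need not be removed. The marginal $\bar P_0^{(n)}$ has Lebesgue density $\frac12\pi^{-n/2}\Gamma(n/2)\|x\|^{-n}$, which gives (a). All the measures in (b) have strictly positive Lebesgue densities, which gives (b). The three results thus hold for every $\sigma>0$, every proper prior on $\delta$, and every stopping rule that is unchanged when the data are rescaled.

\section{Concluding Remarks}

We have derived strong calibration from the observation that a right Haar marginal depends on the generating distribution only through the expectations of invariant functions. We close with two remarks.

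First, Lemma~\ref{lem:main} yields the Stein--Wijsman formula as a by-product. Suppose that the $P^{(n)}_{k,g}$ have densities $p_{k,g}(x)$ with respect to a $\sigma$-finite measure, jointly measurable in $(g,x)$. Then $\bar P_k^{(n)}$ has density $\int p_{k,g}(x)\,\nu(\mathrm dg)$, so almost surely
\[
L_n(x)=\frac{\int p_{1,g}(x)\,\nu(\mathrm dg)}{\int p_{0,g}(x)\,\nu(\mathrm dg)} .
\]
The dominating measure need not have any invariance property.

Second, the proof shows what each assumption is for. Right invariance of $\nu$ is used once, to make $w_A$ invariant. Invariance of $\tau$ is used once, to place $A_n$ in $\G_n$. Assumption (a) is all that remains of the properness of the action, and it serves only to make the Bayes factor unique up to null sets.

\begin{thebibliography}{99}

\bibitem[Andersson(1982)]{Andersson}
S.~Andersson. Distributions of maximal invariants using quotient measures. \emph{The Annals of Statistics}, 10(3):955--961, 1982.

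\bibitem[Berger et~al.(1998)]{BPV}
J.~O. Berger, L.~R. Pericchi, and J.~A. Varshavsky. Bayes factors and marginal distributions in invariant situations. \emph{Sankhy\=a, Series A}, 60:307--321, 1998.

\bibitem[Bondar(1976)]{Bondar}
J.~V. Bondar. Borel cross-sections and maximal invariants. \emph{The Annals of Statistics}, 4(5):866--877, 1976.

\bibitem[Folland(1999)]{Folland}
G.~B. Folland. \emph{Real Analysis}. Wiley, 2nd edition, 1999.

\bibitem[Giacofci et~al.(2026)]{GMP}
M.~Giacofci, A.~Meynaoui, and A.~Podgorny. A kernel two-sample test invariant under group action with applications to functional data. arXiv:2603.16294, 2026.

\bibitem[Hall et~al.(1965)]{HWG}
W.~J. Hall, R.~A. Wijsman, and J.~K. Ghosh. The relationship between sufficiency and invariance with applications in sequential analysis. \emph{The Annals of Mathematical Statistics}, 36(2):575--614, 1965.

\bibitem[Hendriksen et~al.(2021)]{HHG}
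A.~Hendriksen, R.~de~Heide, and P.~Gr\"unwald. Optional stopping with Bayes factors: a categorization and extension of folklore results, with an application to invariant situations. \emph{Bayesian Analysis}, 16(3):961--989, 2021. Numbering as in arXiv:1807.09077.

\bibitem[Lai(1976)]{Lai}
T.~L. Lai. On confidence sequences. \emph{The Annals of Statistics}, 4(2):265--280, 1976.

\bibitem[Lehmann and Romano(2005)]{LR}
E.~L. Lehmann and J.~P. Romano. \emph{Testing Statistical Hypotheses}. Springer, 3rd edition, 2005.

\bibitem[Lindon(2026)]{Lindon}
M.~Lindon. Anytime-valid inference in linear models with clustered outcomes: exact multivariate tests and cluster-robust confidence sequences. arXiv:2610.25613, 2026.

\bibitem[P\'erez-Ortiz et~al.(2024)]{PLHG}
M.~F. P\'erez-Ortiz, T.~Lardy, R.~de~Heide, and P.~Gr\"unwald. E-statistics, group invariance and anytime-valid testing. \emph{The Annals of Statistics}, 52(4):1410--1432, 2024.

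\bibitem[Siegmund(1985)]{Siegmund}
D.~Siegmund. \emph{Sequential Analysis: Tests and Confidence Intervals}. Springer, 1985.

\bibitem[Wang and Ramdas(2025)]{WR}
H.~Wang and A.~Ramdas. Anytime-valid t-tests and confidence sequences for Gaussian means with unknown variance. \emph{Sequential Analysis}, 2025. arXiv:2310.03722.

\bibitem[Wijsman(1967)]{Wijsman}
R.~A. Wijsman. Cross-sections of orbits and their application to densities of maximal invariants. In \emph{Proceedings of the Fifth Berkeley Symposium on Mathematical Statistics and Probability}, volume~1, pages 389--400, 1967.

\bibitem[Zidek(1969)]{Zidek}
J.~V. Zidek. A representation of Bayes invariant procedures in terms of Haar measure. \emph{Annals of the Institute of Statistical Mathematics}, 21:291--308, 1969.

\end{thebibliography}

\appendix

\section{Group theoretic conventions}\label{app:conventions}

In statistics, the right Haar prior is the right invariant measure of a group that acts from the \emph{left}. For the maps $x\mapsto ax+b$ with $a>0$ it is $\mathrm da\dif b/a$, the prior in Example~2 of HHG. This is our convention. HHG write the action on the right. Doing so reverses the group law and hence exchanges left and right Haar measures, so in their notation the condition on the prior should read $\nu(hC)=\nu(C)$. For unimodular groups, which include all abelian and all compact groups, the two conditions agree.

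In general, pairing a right action with $\nu(Ch)=\nu(C)$ would make the theorem false. The right action $x\cdot(a,b)=ax+b$ forces the group law $(a,b)(a',b')=(aa',\,a'b+b')$, whose right invariant measure is $\mathrm da\dif b/a^2$. Take $m=2$, and let the data be i.i.d.\ $N(0,1)$ under $P_{0,e}$ and i.i.d.\ $N(0,4)$ under $P_{1,e}$. Then $P_{1,(a,b)}=P_{0,(2a,b)}$, and the substitution $a'=2a$ gives $\bar P^{(n)}_1=2\bar P^{(n)}_0$. The Bayes factor is identically $2$, which is not calibrated. So the convention of HHG's examples is the one in which their theorem must be read.

\section{Verifications Omitted from the Main Text}\label{app:verify}

We check that, with this convention, the setting of HHG (their Sections~5.1, 5.3 and~5.4) is a special case of ours. They take a locally compact group acting continuously and properly on locally compact Hausdorff spaces $\Y_n=\langle\mathcal X^n\rangle$, and they assume (a) and (b) explicitly.

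\paragraph{The prior is $\sigma$-finite.}
By (a) there is a measurable $u>0$ with $\int u\dif\bar P_0^{(n)}<\infty$. By the definition of $\bar P_0^{(n)}$, the strictly positive function $g\mapsto\int u\dif P^{(n)}_{0,g}$ is then $\nu$-integrable. Hence $\nu$ is $\sigma$-finite.

\paragraph{Tonelli's theorem applies.}
A continuous action is a Borel map on $G\times\Y_n$. It is therefore jointly measurable as soon as $G$ or $\Y_n$ has a countable base, as in all of HHG's examples. No such base is needed when the measures are Radon, as they are in the theory of proper actions on which HHG rely. Indeed, we used joint measurability only to obtain measurable inner integrals and to exchange the order of integration. For $\sigma$-finite Radon measures on locally compact Hausdorff spaces, both steps are valid for every nonnegative Borel function on the product \citep[Theorem~7.27]{Folland}.

\paragraph{The stopping times are invariant.}
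HHG require $\{\tau=n\}$ to be a measurable event determined by $X^n$ and to lie in their quotient $\sigma$-algebra, whose members are unions of orbits. Such an event has the form $\{X^n\in S_n\}$ with $S_n\in\G_n$.

\paragraph{The stopping times are finite under every $P_{k,g}$.}
HHG assume that $\bar P_k(\tau=\infty\mid x^m)=0$ for every initial sample $x^m$. Integrating over $x^m$ with respect to $\bar P_k^{(m)}$ gives $\int P_{k,g}(\tau=\infty)\,\nu(\mathrm dg)=0$. The integrand equals $1-\sum_{n>m}P^{(n)}_{k,g}(S_n)$, which does not depend on $g$, so it is $0$ for all $g$. Theorem~\ref{thm:frequentist} thus gives their equality $\E_{P_{0,g}}[\beta_\tau]=1$.

\paragraph{Two points of notation.}
At the start of their Section~5.4, HHG print the ratio that defines $\beta_n$ upside down; we follow the definition used in the rest of their paper. The display in their Corollary~10 conditions on $x^m$. What follows from their Theorem~9, and what their Definition~1 of robustness asks for, is the unconditional bound. That bound is our Corollary~\ref{cor:monitor}.

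\end{document}
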